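\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The critical dimension for $\Delta^2u=\lambda e^u$]
{A short proof of the critical dimension for the bilaplacian with
exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u^*$ be the extremal solution of $\Delta^2u=\lambda e^u$ in the
unit ball of $\R^N$ with $u=\partial u/\partial n=0$ on the boundary.
D\'avila, Dupaigne, Guerra and Montenegro proved that $u^*$ is the only
weak solution at the extremal parameter $\lambda^*$, that it is
unbounded exactly when $N\ge13$, and that then
$\lambda^*|x|^4e^{u^*}\to8(N-2)(N-4)$ at the origin. Their proof, and
the later one by Moradifam, use a computer for $13\le N\le31$. We give a
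short proof of the whole theorem. All dimensions $N\ge13$ are treated at
once, and the computation reduces to the signs of three quadratic
polynomials in $N$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the boundary value problem
\begin{equation}\label{main}
\left\{
\begin{aligned}
\Delta^2u&=\lambda e^u&&\text{in }B,\\
u=a,\quad \frac{\partial u}{\partial n}&=b&&\text{on }\partial B,
\end{aligned}
\right.
\end{equation}
in the unit ball $B\subset\R^N$, $N\ge1$, with real constants $a,b$ and
a parameter $\lambda>0$. The main case is $a=b=0$. Its second order
counterpart is the Gelfand problem, whose extremal solution in the ball
is singular precisely for $N\ge10$ \cite{JL,BV}. In that problem the
singular solution is explicit. Here the second boundary condition rules
out the obvious candidate $-4\log|x|$.

A \emph{weak solution} of \eqref{main} is a function $u\in H^2(B)$ with
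$e^u\in L^1(B)$ which satisfies the equation in the sense of
distributions and the boundary conditions in the sense of traces. The
objects under study are defined by the following result of Arioli,
Gazzola, Grunau and Mitidieri.

\begin{thm}[{\cite[Theorem 3 and Proposition 37]{AGGM}}]\label{t0}
There is $\lambda^*\in(0,\infty)$ such that \eqref{main} has no solution
for $\lambda>\lambda^*$, and has a smooth minimal solution $u_\lambda$
for $0<\lambda<\lambda^*$. This solution is radial and stable, that is,
\begin{equation}\label{stab}
\lambda\int_Be^{u_\lambda}\varphi^2\le\int_B(\Delta\varphi)^2
\qquad\text{for all }\varphi\in H^2_0(B).
\end{equation}
As $\lambda\nearrow\lambda^*$, $u_\lambda$ increases to a weak solution
$u^*$ with parameter $\lambda^*$, the extremal solution.
\end{thm}

In \cite{AGGM} the boundary data are zero. Remark~\ref{background}
recalls the standard proof of what we use, for arbitrary $a$ and $b$.

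Our aim is a simple proof of the next three theorems, which are due to
D\'avila, Dupaigne, Guerra and Montenegro \cite{DDGM}. The first is a
fourth order version of a theorem of Martel \cite{Ma}.

\begin{thm}\label{t-unique}
Let $v\in H^2(B)$ be such that $e^v\in L^1(B)$, $v=a$ and
$\partial v/\partial n\le b$ on $\partial B$, and
\begin{equation}\label{super}
\int_B\Delta v\,\Delta\varphi\ge\lambda^*\int_Be^v\varphi
\qquad\text{for all }0\le\varphi\in C_0^\infty(B).
\end{equation}
Then $v=u^*$. Thus $u^*$ is the only weak solution with parameter
$\lambda^*$.
\end{thm}

\begin{thm}\label{t-low}
For $N\le12$ and any $a,b$, the extremal solution is smooth.
\end{thm}

\begin{thm}\label{t-high}
For $N\ge13$, any $a$ and any $b\le0$, in particular for $a=b=0$, the
extremal solution is unbounded.
\end{thm}

The range $b<-4$ in Theorem~\ref{t-high} was not treated in \cite{DDGM}
and costs nothing here. We do not discuss the complementary results of
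that paper on which $b>0$ give a singular $u^*$.

The critical dimension comes from comparing the constants
\[
A_N=8(N-2)(N-4),\qquad H_N=\frac{N^2(N-4)^2}{16}.
\]
The first appears in the identity $\Delta^2(-4\log|x|)=A_N|x|^{-4}$. For
$N\ge5$ the second is the best constant in Rellich's inequality \cite{R}
\begin{equation}\label{rellich}
H_N\int_{\R^N}\frac{\varphi^2}{|x|^4}\le\int_{\R^N}(\Delta\varphi)^2,
\qquad\varphi\in C_0^\infty(\R^N).
\end{equation}
We obtain Theorem~\ref{t-low} together with the asymptotic formula of
\cite{DDGM}.

\begin{pro}\label{p-asym}
Let $a,b\in\R$. If $u^*$ is unbounded, then $N\ge5$, $A_N\le H_N$, and
\[
u^*(r)=-4\log r+\log\frac{8(N-2)(N-4)}{\lambda^*}+o(1)
\qquad\text{as }r\to0.
\]
\end{pro}

The hardest of these results has been Theorem~\ref{t-high}. The strategy
of \cite{DDGM}, inspired by \cite{BV}, is to bound $u^*$ from above by a
stable singular subsolution, and to conclude that a smooth $u^*$ would
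be nondegenerate. For $13\le N\le31$, both the subsolution and a positive
supersolution of its linearization are generated and verified there by
computer. Moradifam \cite{Mo} used instead the explicit functions
$-4\log r+\frac4m(r^m-1)$, with $m=2$ or $m=3.5$, and an improved
Hardy--Rellich inequality coming from the theory of Bessel pairs. His
proof, the simplest earlier one we know of, still requires two
inequalities to be checked with Maple in each of these nineteen
dimensions. Both proofs rely on a nonlinear comparison principle based
on Moreau's decomposition in dual cones.

We keep this strategy and simplify it in two ways. First, we compare two
radial functions at a point where their difference is \emph{minimal},
rather than at a point where they cross. If a radial function $h$
attains a nonpositive minimum at $r=R$, with $h'(R)=0$, then $g=h-h(R)$
satisfies $g\ge\max(h,0)$ and both homogeneous Dirichlet conditions on
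$\partial B_R$. So $g$ can play the role that $h^+$ has in second order
problems, and Moreau's decomposition is not needed. The same device
replaces the blow-up analysis that \cite{DDGM} uses for $N\le12$.
Second, we work with the pair
\begin{equation}\label{pair}
w=\log A_N-4\log r+\frac43r^3,\qquad\psi=\frac{(1-r^3)^2}{r^4}.
\end{equation}
Up to a constant, $w$ is the member $m=3$ of Moradifam's family. The
function $\psi$ replaces the improved Hardy--Rellich inequality, and the
inequalities $\Delta^2w\le e^w$ and $\Delta^2\psi>e^w\psi$ take a few
lines to prove for all $N\ge13$.

Section~\ref{s-comp} collects two consequences of the positivity of the
Green function. Proposition~\ref{p-asym} and Theorem~\ref{t-low} are
proved in Section~\ref{s-low}, and Theorem~\ref{t-unique} in
Section~\ref{s-unique}. The proof of Theorem~\ref{t-high}, in
Section~\ref{s-high}, can be read directly after Lemma~\ref{l-kernel}.

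\medskip\noindent{\bf Notation.}
\begin{itemize}
\item $r=|x|$ and $B_R=\{r<R\}$. Primes denote derivatives in $r$.
\item A function is \emph{clamped} on $B_R$ if it vanishes on
$\partial B_R$ together with its exterior normal derivative.
\item $\Phi=a+\frac b2(r^2-1)$ is the biharmonic function with the
boundary data of \eqref{main}.
\item $V=\lambda^*e^{u^*}$.
\item $c$ is a positive constant which may change from line to line.
\end{itemize}

\section{Comparison lemmas}\label{s-comp}

The Green function of $\Delta^2$ in $B$ with Dirichlet conditions is
given by Boggio's formula (\cite{Bo}, see also \cite[Chapter 2]{GGS})
\[
G(x,y)=k_N|x-y|^{4-N}\int_1^{\theta}\frac{t^2-1}{t^{N-1}}\,dt,\qquad
\theta=\Big(1+\frac{(1-|x|^2)(1-|y|^2)}{|x-y|^2}\Big)^{1/2},
\]
with $k_N>0$. Hence $G$ is symmetric and positive. Since $\theta\ge5/4$
for $x,y\in B_{1/2}$,
\begin{equation}\label{green}
G(x,y)\ge c|x-y|^{4-N}\qquad\text{for }x,y\in B_{1/2}.
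\end{equation}
We write $Gf=\int_BG(\cdot,y)f(y)\,dy$. Monotone convergence in
$u_\lambda=\Phi+\lambda G(e^{u_\lambda})$ gives
\begin{equation}\label{rep}
u^*=\Phi+GV.
\end{equation}
By the $L^q$ and Schauder estimates, $u^*$ is smooth in $\overline B$ as
soon as $e^{u^*}\in L^q(B)$ for every $q<\infty$. In particular $u^*$ is
either smooth or unbounded.

\begin{lem}\label{l-kernel}
If $u^*$ is smooth, there is a clamped function $\phi\in C^4(\overline B)$
such that $\phi>0$ and $0\le\Delta^2\phi\le V\phi$ in $B$.
\end{lem}

\begin{proof}
Fix $0<\alpha<1$. The operator $\Delta^2-V$ is Fredholm of index zero
from the clamped functions of $C^{4,\alpha}(\overline B)$ to
$C^\alpha(\overline B)$. If it were injective, the implicit function
theorem would give smooth solutions of \eqref{main} for some
$\lambda>\lambda^*$. So its kernel contains some $\phi_0\not\equiv0$,
and $\phi_0=G(V\phi_0)$. Put $\phi=G(V|\phi_0|)$, which is in
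$C^{4,\alpha}(\overline B)$ because $V|\phi_0|$ is Lipschitz. Then
$\phi>0$, $\phi\ge|\phi_0|$ and $\Delta^2\phi=V|\phi_0|\le V\phi$.
\end{proof}

\begin{lem}\label{l-super}
If $v$ is as in Theorem~\ref{t-unique}, then
$v\ge\Phi+\lambda^*G(e^v)$ and $v\ge u^*$ a.e.\ in $B$.
\end{lem}

\begin{proof}
Let $0\le f\in C_0^\infty(B)$ and $\zeta=Gf$. This function is smooth in
$\overline B$, nonnegative and clamped, so $\Delta\zeta\ge0$ on
$\partial B$. Take cut-off functions $0\le\chi_j\le1$ in $C_0^\infty(B)$,
equal to $1$ on $B_{1-1/j}$, with $|D^k\chi_j|=O(j^k)$. Then
$\chi_j\zeta\to\zeta$ in $H^2(B)$, so \eqref{super} holds for
$\varphi=\zeta$. Since $\int_B\Delta\Phi\,\Delta\zeta=0$, Green's formula
gives
\[
\int_B(v-\Phi)f
=\int_B\Delta v\,\Delta\zeta
+\int_{\partial B}\Big(b-\frac{\partial v}{\partial n}\Big)\Delta\zeta
\ge\lambda^*\int_Be^v\zeta=\lambda^*\int_Bf\,G(e^v).
\]
This proves the first inequality. For $\lambda<\lambda^*$ the iterates
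\begin{equation}\label{iter}
u^{(0)}=\Phi,\qquad u^{(k+1)}=\Phi+\lambda G\big(e^{u^{(k)}}\big)
\end{equation}
increase, and by induction they stay below both $v$ and $u_\lambda$.
Their limit is a smooth solution, which equals $u_\lambda$ by minimality.
Thus $u_\lambda\le v$, and we let $\lambda\nearrow\lambda^*$.
\end{proof}

\begin{rem}\label{background}
We use the nonexistence statement of Theorem~\ref{t0} only for smooth
solutions; for weak solutions it then follows from
Theorem~\ref{t-unique}. In this form Theorem~\ref{t0} is proved as
follows, for any $a,b$. Let $\lambda^*$ be the supremum of the parameters
admitting a smooth solution. It is positive by the implicit function
theorem. For $\lambda<\lambda^*$ the iterates \eqref{iter} are radial,
increase with $k$ and $\lambda$, and lie below every smooth solution with
parameter at least $\lambda$. Their limit is $u_\lambda$.

Let $\varphi\not\equiv0$ be clamped with
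$\Delta^2\varphi=\sigma\lambda e^{u_\lambda}\varphi$, and let
$g=u_\mu-u_\lambda$ with $\lambda<\mu<\lambda^*$. Then
$\Delta^2g>\lambda e^{u_\lambda}g\ge0$, and integrating
$|\varphi|\le\sigma G(\lambda e^{u_\lambda}|\varphi|)$ against
$\Delta^2g$ gives $\sigma>1$. This proves \eqref{stab}, which forces
$\lambda^*<\infty$ because $u_\lambda\ge\Phi$. Finally,
$y=u_\lambda-\Phi\ge0$ satisfies
$\lambda\int_Be^{u_\lambda}y^2\le\int_B(\Delta y)^2
=\lambda\int_Be^{u_\lambda}y$. Splitting the last integral at $y=2$
bounds $u_\lambda$ in $H^2$ and $e^{u_\lambda}$ in $L^1$, so that $u^*$
is a weak solution.
\end{rem}

\section{Behavior at the origin: proof of Theorem~\ref{t-low}}
\label{s-low}

For singular $u^*$ and $b\ge-4$, the monotonicity of $r^4e^{u^*}$ is
deduced in \cite{DDGM} from Theorem~\ref{t-unique}. What we need follows
directly from stability, for every $b$.

\begin{lem}\label{l-limit}
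The limit $\ell=\lim_{r\to0}r^4V(r)$ exists in $[0,\infty]$.
\end{lem}

\begin{proof}
Let $\lambda<\lambda^*$ and $z=ru_\lambda'+4=x\cdot\nabla u_\lambda+4$.
Then $z(0)=4$, and differentiating the equation gives
$\Delta^2z=\lambda e^{u_\lambda}z$. Suppose that $z(s)<0\le z(t)$ for
some $s<t\le1$. The minimum of $z$ over $[0,t]$ is then negative, and is
attained at some $R\in(0,t)$. On $B_R$ the function $g=z-z(R)$ is
clamped and satisfies $g\ge0$, $g>z$ and $g(0)>0$. Therefore
\[
\int_{B_R}(\Delta g)^2=\int_{B_R}g\,\Delta^2z
=\lambda\int_{B_R}e^{u_\lambda}zg<\lambda\int_{B_R}e^{u_\lambda}g^2.
\]
Extending $g$ by zero, we contradict \eqref{stab}.

So once $z$ is negative it stays negative. The derivative of
$W=\lambda r^4e^{u_\lambda}$ has the sign of $z$, and hence
\[
W(r_2)\ge\min\{W(r_1),W(r_3)\}\qquad\text{whenever }0<r_1<r_2<r_3\le1.
\]
This inequality passes to the pointwise limit $W^*=r^4V$. If
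$\liminf_{r\to0}W^*<\gamma<\limsup_{r\to0}W^*$ for some $\gamma$, we
could violate it by choosing $r_1<r_2<r_3$ with
$W^*(r_2)<\gamma<\min\{W^*(r_1),W^*(r_3)\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-asym}]
Assume that $u^*$ is unbounded. For $N\le3$ we have
$H^2(B)\subset L^\infty(B)$. For $N=4$ we have
$H^2(B)\subset W^{1,4}(B)$, and by Trudinger's inequality \cite{T} the
exponential of a function in $W^{1,4}(B)$ belongs to every $L^q(B)$,
$q<\infty$. In both cases $u^*$ would be smooth. Hence $N\ge5$.

Letting $\lambda\nearrow\lambda^*$ in \eqref{stab} gives
$\int_BV\varphi^2\le\int_B(\Delta\varphi)^2$ for
$\varphi\in C_0^\infty(B)$. By scaling, the constant in \eqref{rellich}
remains optimal for functions supported in an arbitrarily small ball
$B_\rho$. Thus $\ell\le H_N$.

Being radial and in $H^2(B)$, $u^*$ is bounded away from the origin. So
for each $\varepsilon>0$ there is $C_\varepsilon$ with
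\[
|V-\ell r^{-4}|\le\varepsilon r^{-4}+C_\varepsilon\qquad\text{in }B.
\]
The function $-4\log r-2(1-r^2)$ lies in $H_0^2(B)$ and has bilaplacian
$A_Nr^{-4}$, so it equals $A_NG(r^{-4})$. Since $G$ is positive and $G1$
is bounded, \eqref{rep} yields
\begin{equation}\label{slope}
\lim_{r\to0}\frac{u^*(r)}{\log(1/r)}=\frac{4\ell}{A_N}.
\end{equation}
If $\ell=0$, this puts $e^{u^*}$ in every $L^q(B)$, $q<\infty$, and
$u^*$ is smooth. So $\ell>0$, and the definition of $\ell$ reads
$u^*=-4\log r+\log(\ell/\lambda^*)+o(1)$. Comparing with \eqref{slope},
we find $A_N=\ell\le H_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-low}]
For $N\ge5$, the inequality $A_N\le H_N$ means that
$N^2\,\frac{N-4}{N-2}\ge128$. The left side increases with $N$ and equals
$576/5<128$ at $N=12$. By Proposition~\ref{p-asym}, $u^*$ can be
unbounded only if $N\ge13$.
\end{proof}

\section{Uniqueness at the extremal parameter: proof of
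Theorem~\ref{t-unique}}\label{s-unique}

When $u^*$ is smooth we use the classical convexity argument (see
\cite{CEGM} for a fourth order version). When it is singular we use an
iteration at the origin, in the spirit of the nonexistence results of
Brezis and Cabr\'e \cite{BC}.

\begin{proof}[Proof of Theorem~\ref{t-unique}]
By Lemma~\ref{l-super} and \eqref{rep}, the function $g=v-u^*$ satisfies,
almost everywhere,
\begin{equation}\label{g}
g\ge0,\qquad g\ge G\big(V(e^g-1)\big).
\end{equation}

\noindent{\bf Case 1: $u^*$ is smooth.} Take $\phi$ from
Lemma~\ref{l-kernel} and integrate \eqref{g} against $\Delta^2\phi\ge0$.
By the symmetry of $G$,
\[
\int_BV(e^g-1)\phi\le\int_Bg\,\Delta^2\phi\le\int_BVg\phi.
\]
Since $V\phi>0$ and $e^t-1>t$ for $t\ne0$, we get $g=0$.

\smallskip\noindent{\bf Case 2: $u^*$ is unbounded.} By
Proposition~\ref{p-asym} and the bound $u^*\ge\Phi$, we have $N\ge5$ and
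$V\ge cr^{-4}$ in $B$. Suppose that $g\not\equiv0$. Then $g>0$ a.e.\ by
\eqref{g}. As $G\ge c$ on $B_{1/2}\times B_{1/2}$, a second use of
\eqref{g} gives $g\ge c$ in $B_{1/2}$. Moreover $|x-y|\le2|y|$ for
$|x|<|y|$, so \eqref{green} and \eqref{g} imply
\[
g(x)\ge c\int_{|x|<|y|<1/2}\frac{e^{g(y)}-1}{|y|^N}\,dy
\qquad\text{for a.e. }x\in B_{1/2}.
\]
Inserting $g\ge c$ on the right gives $g\ge\delta\log\frac1{2r}$ in
$B_{1/2}$ for some $\delta>0$. Inserting this new bound gives
$g\ge cr^{-\delta}$ near the origin. Then $e^v\ge e^\Phi e^g$ is not
integrable, contrary to the hypothesis.
\end{proof}

\section{Singularity in dimensions $N\ge13$: proof of
Theorem~\ref{t-high}}\label{s-high}

From now on $N\ge13$, and $w$, $\psi$ are given by \eqref{pair}. Note
that
\[
e^w=A_Nr^{-4}e^{4r^3/3},\qquad w'(1)=0,\qquad\psi(1)=\psi'(1)=0.
\]

\begin{lem}\label{l-pair}
For $0<r\le1$ we have $\Delta^2w\le e^w$ and $\Delta^2\psi>e^w\psi$.
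\end{lem}

\begin{proof}
Recall that $\Delta^2r^k=P(k)r^{k-4}$, where
$P(k)=k(k-2)(k+N-2)(k+N-4)$. We need the values $P(2)=0$ and
\[
P(3)=3(N^2-1),\quad P(-1)=3(N-3)(N-5),\quad P(-4)=24(N-6)(N-8).
\]
Writing $N=13+j$ with $j\ge0$, we find
\begin{align*}
A_N-P(3)&=5j^2+82j+288>0,\\
P(-4)-3P(-1)&=15j^2+126j+120>0,\\
P(-4)-A_N&=16j^2+128j+48>0.
\end{align*}
Put $t=r^3$. The first of these inequalities gives
\[
r^4\Delta^2w=A_N+\tfrac43P(3)\,t\le A_N\big(1+\tfrac43t\big)
\le A_Ne^{4t/3}=r^4e^w.
\]
Since $\psi=r^{-4}-2r^{-1}+r^2$, the other two give
\[
r^8\Delta^2\psi=P(-4)-2P(-1)\,t\ge P(-4)\big(1-\tfrac23t\big)
>A_N\big(1-\tfrac23t\big).
\]
On the other hand, from $(1-t)e^t\le1$ and the concavity of
$(1-t)^{2/3}$,
\[
r^8e^w\psi=A_N(1-t)^2e^{4t/3}\le A_N(1-t)^{2/3}
\le A_N\big(1-\tfrac23t\big).\qedhere
\]
\end{proof}

\begin{lem}\label{l-nosub}
Let $0<R\le1$, and let $g\ge0$ be clamped on $B_R$, with either $g$ or
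$g-w$ in $C^4(\overline{B_R})$. If $\Delta^2g\le e^wg$ in
$B_R\setminus\{0\}$, then $g\equiv0$.
\end{lem}

\begin{proof}
The function $\psi_R(x)=\psi(x/R)\ge0$ is clamped on $B_R$. By
Lemma~\ref{l-pair}, and because $R\le1$,
\[
\Delta^2\psi_R>A_Nr^{-4}e^{4(r/R)^3/3}\psi_R\ge e^w\psi_R
\qquad\text{in }B_R\setminus\{0\}.
\]
Apply Green's formula to $g$ and $\psi_R$ in
$B_R\setminus B_\varepsilon$. The terms on $\partial B_R$ vanish, those
on $\partial B_\varepsilon$ are $O(\varepsilon^{N-8}|\log\varepsilon|)$,
and the integrands are $O(r^{-8}|\log r|)$ at the origin. Letting
$\varepsilon\to0$ we obtain
\[
\int_{B_R}g\,(\Delta^2\psi_R-e^w\psi_R)
=\int_{B_R}\psi_R\,(\Delta^2g-e^wg)\le0.
\]
The bracket on the left is positive, so $g\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-high}]
Fix $\lambda<\lambda^*$ and set $h=w-u_\lambda-\log\lambda$. We claim
that $h>0$. By Lemma~\ref{l-pair},
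\[
\Delta^2h\le e^w-\lambda e^{u_\lambda}=e^w(1-e^{-h})\le e^wh
\qquad\text{in }B\setminus\{0\}.
\]
Since $h(r)\to+\infty$ as $r\to0$, $h$ attains its minimum over $(0,1]$
at some $R$. We have $h'(R)=0$. This is clear if $R<1$, while if $R=1$
minimality gives $h'(1)\le0$ and the boundary condition gives
$h'(1)=-b\ge0$. So $g=h-h(R)$ is nonnegative and clamped on $B_R$. If
$h(R)\le0$, then $\Delta^2g\le e^wh\le e^wg$, and $g\equiv0$ by
Lemma~\ref{l-nosub}. This is absurd because $g$ is unbounded, and the
claim follows.

Thus $\lambda e^{u_\lambda}<e^w$ for all $\lambda<\lambda^*$, and in the
limit $V\le e^w$. If $u^*$ were smooth, the positive clamped function
$\phi$ of Lemma~\ref{l-kernel} would satisfy
$\Delta^2\phi\le V\phi\le e^w\phi$, contradicting Lemma~\ref{l-nosub}
with $R=1$. Hence $u^*$ is unbounded.
\end{proof}

\begin{rem}
For $a=b=0$, the inequality $V\le e^w$ at $r=1$ gives
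$\lambda^*\le8e^{4/3}(N-2)(N-4)$ for every $N\ge13$. For $N=13$ this
bound is about $3005$, while the value computed in \cite{DDGM} is about
$2438.6$.
\end{rem}

\end{document}
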